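# Entropy of weighted log-concave sums: reversed monotonicity and the complete failure of Schur-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madiman, Nayar and Tkocz found a symmetric log-concave law with $h(X_0+S_n)>h(X_0+Z)$ for all sufficiently large $n$. Here $S_n$ is a normalized sum of independent copies of $X_0$, and $Z$ is Gaussian. We construct such a law for which the inequality holds for every $n\ge4$, and $h(X_0+S_n)$ is strictly decreasing on this whole range. We also show that every nontrivial instance of Schur-concavity between positive weight vectors of the same length is false for some symmetric log-concave law. Finally, for any number of summands, the entropy-maximizing weights can be placed in any prescribed open set. All examples are strongly log-concave and arbitrarily close to Gaussian.

## 1. Introduction

Let $X_0,X_1,\dots$ be independent copies of a random variable $X$, and let $Z$ be an independent standard Gaussian. Write $h$ for differential entropy, and put
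$$S_n=\frac{X_1+\dots+X_n}{\sqrt n},\qquad H_X(a)=h\Big(\sum_{i=1}^n a_iX_i\Big),\qquad a\in\mathbb S_n:=\{a\in[0,\infty)^n:|a|=1\}.$$
A *weight vector of length $n$* is an element of $\mathbb S_n$ with all entries positive. Schur-concavity of entropy means that $H_X(a)\ge H_X(b)$ whenever $(a_i^2)$ is majorized by $(b_i^2)$.

### Previous results

Artstein, Ball, Barthe and Naor [3] proved that $h(S_n)$ is nondecreasing for every $X$ of finite variance. Eskenazis, Nayar and Tkocz [5] proved Schur-concavity for Gaussian mixtures. For uniform $X$, equal weights maximize $H_X$, by Pang [8] for $n\ge150$ and Vu [9] for the remaining $n$.

Ball, Nayar and Tkocz [4] showed that Schur-concavity fails for general $X$, and conjectured it for two log-concave summands. The strongest negative results we know of for symmetric log-concave $X$ are the following.

* Madiman, Nayar and Tkocz [7, Theorem 1] found such an $X$, of variance one, with $h(X_0+S_n)>h(X_0+Z)$ for all sufficiently large $n$. Schur-concavity would force $h(X_0+S_n)$ to increase to $h(X_0+Z)$. Their proof uses Edgeworth expansions and gives no explicit range of $n$.
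* Luo [6] disproved the two-summand conjecture. His symmetric examples are strongly log-concave and arbitrarily close to Gaussian, and an unequally weighted sum of two copies has larger entropy than the equally weighted sum. They also survive some Gaussian smoothing.

### New results

Let $\varphi_v$ be the $N(0,v)$ density, and $\varphi=\varphi_1$. Fix any $\eta\in(0,1)$. Let $\mathcal G_\eta$ be the class of symmetric random variables of variance one whose density $f$ is smooth, positive, and satisfies
$$|(\log f)''+1|\le\eta .$$
Every such law is strongly log-concave. Let $\mathrm{He}_j$ be the probabilists' Hermite polynomials, and let $\psi_j(x)=\mathrm{He}_j(\sqrt2x)\,e^{-x^2/2}/\sqrt{j!}$.

**Theorem 1 (reversed monotonicity).** For every sufficiently large multiple $\ell$ of $4$,
$$f=\varphi\cdot\Big(1-\sqrt2\,(0.76)^{\ell}\,\psi_{2\ell}-\sqrt2\,(\sqrt2/5)^{\ell}\,\psi_{\ell}\Big)$$
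is the density of some $X\in\mathcal G_\eta$. The first $\ell-1$ moments of $X$ are Gaussian, and
$$h(X_0+S_4)>h(X_0+S_5)>h(X_0+S_6)>\cdots>\lim_{n\to\infty}h(X_0+S_n)=h(X_0+Z).$$

Thus "$n$ large enough" in [7] becomes $n\ge4$. Moreover, a single law violates Schur-concavity at every step $n\to n+1$ in this range.

**Theorem 2 (which comparisons can hold).** Let $a,b$ be weight vectors of lengths $n,m$. Suppose that $H_X(a)\ge H_X(b)$ for all $X\in\mathcal G_\eta$. Then one of the following holds:

1. $b$ is a permutation of $a$;
2. $m<n$, and for some $t>0$ every $tb_j$ belongs to $\{a_1,\dots,a_n\}$.

So no nontrivial comparison between weight vectors of equal length is valid throughout $\mathcal G_\eta$. For a given $a$, only finitely many $b$, of any length, give a valid comparison. Combining Theorem 2 with [3] gives an exact converse to the monotonicity theorem.

**Corollary.** Let $b$ be a weight vector of length $m$. Then $h(S_n)\ge H_X(b)$ for all symmetric log-concave $X$ if and only if $m\le n$ and $b=(m^{-1/2},\dots,m^{-1/2})$.

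**Theorem 3 (the best weights can be anywhere).** Let $n\ge2$, and let $O\subset\mathbb S_n$ be nonempty and relatively open. There is $X\in\mathcal G_\eta$ such that $H_X$ attains its maximum on $\mathbb S_n$, and every maximizer lies in $O$ after a permutation of its coordinates.

For example, all maximizers can be forced to be arbitrarily close to the coordinate vectors. By the entropy power inequality, these vectors are always minimizers.

We do not know whether $n=2,3$ can be included in Theorem 1. The case $n=1$ is a question of Eskenazis, Nayar and Tkocz [5], which we do not settle. Section 5 shows that densities like ours cannot give a counterexample to it.

Hermite perturbations of the Gaussian were used in entropy problems by Abbe and Zheng [1] and by Luo [6]. Luo also gives a two-summand example with a single cosine, and Sections 3 and 4 develop a many-frequency form of that mechanism. As in [7], the effect behind Theorem 1 is of third order in the perturbation. We replace the Edgeworth expansion by estimates that are uniform in $n$.

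### Relative entropy

If a density $p=(1+w)\varphi_v$ has second moment $\sigma^2$, then
$$h(p)=\tfrac12\log(2\pi v)+\frac{\sigma^2}{2v}-D(p\|\varphi_v),\qquad D(p\|\varphi_v)=\int\Lambda(w)\varphi_v, \tag{1}$$
where
$$\Lambda(w)=(1+w)\log(1+w)-w=w^2\int_0^1\frac{1-s}{1+sw}\,ds .$$
The ratio $\Lambda(w)/w^2$ decreases on $[-1,\infty)$. It is at most $1$ there, and it is at least $1/4$ on $[-1,1]$.

## 2. Proof of Theorem 1

Throughout this section $\ell$ is a large multiple of $4$. The letter $C$ denotes absolute constants. Neither $C$ nor the required size of $\ell$ depends on $n$. All decimals are exact.

### 2.1 The density

Put
$$A=0.38,\qquad B=0.2,\qquad \alpha=\frac{A^\ell}{\sqrt{(2\ell)!}},\qquad \beta=\frac{B^\ell}{\sqrt{\ell!}} .$$
Since $\varphi_v^{(j)}(x)=(-1)^jv^{-j/2}\mathrm{He}_j(x/\sqrt v)\varphi_v(x)$, we have
$$f=\varphi-\alpha\varphi_{1/2}^{(2\ell)}-\beta\varphi_{1/2}^{(\ell)}.$$
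The Fourier transform of $f$ is therefore
$$\hat f(t)=e^{-t^2/2}(1-U(t)),\qquad U(t)=(\alpha t^{2\ell}+\beta t^\ell)e^{t^2/4}. \tag{2}$$
As $U(t)=O(t^\ell)$, the functions $f$ and $\varphi$ have the same moments of orders $0,\dots,\ell-1$.

Cramér's inequality [2, 22.14.17] states that
$$|\mathrm{He}_j(x)|\le1.09\sqrt{j!}\,e^{x^2/4}. \tag{3}$$
Hence $|\psi_j|\le1.09$. Using $\psi_j'=\sqrt{j/2}\,\psi_{j-1}-\sqrt{(j+1)/2}\,\psi_{j+1}$, we find that $g=f/\varphi-1$ satisfies
$$\|g\|_\infty\le C(0.76)^\ell,\qquad \|g'\|_\infty+\|g''\|_\infty\le C\ell(0.76)^\ell. \tag{4}$$
So for large $\ell$, $f$ is the density of some $X\in\mathcal G_\eta$.

### 2.2 Norms on power series

For real power series $P=\sum p_dt^d$ and $Q=\sum q_dt^d$, and for $v>0$, we use the Bargmann–Fock inner product
$$\langle P,Q\rangle_v=\sum_d\frac{d!}{v^d}p_dq_d,\qquad \|P\|_v^2=\langle P,P\rangle_v=\frac v\pi\int_{\mathbb C}|P(z)|^2e^{-v|z|^2}\,d^2z. \tag{5}$$
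We write $P\preceq Q$ if $p_d\le q_d$ for all $d$. Norms and inner products without a subscript are those of $L^2(\varphi_2)$.

If $w\in L^2(\varphi_2)$ is even and $\widehat{w\varphi_2}(t)=e^{-t^2}P(t)$, we call $P$ the *symbol* of $w$. The functions $\varphi_2^{(d)}/\varphi_2$ form an orthogonal basis of $L^2(\varphi_2)$ and have squared norms $d!/2^d$. For even $d$ their symbols are $\pm t^d$. Hence $w\mapsto P$ is an isometry for the norm $\|\cdot\|_2$ of (5).

We need the following facts:
$$|\langle P,Q\rangle_2|\le\|P\|_1\|Q\|_4,\qquad \|P(r\,\cdot)\|_v=\|P\|_{v/r^2}, \tag{6}$$
$$\|PQ\|_{v+v'}\le\|P\|_v\|Q\|_{v'}, \tag{7}$$
$$\|e^{t^2/4}P\|_v^2\le\frac v{v-1/2}\|P\|_{v-1/2}^2\qquad(v>1/2). \tag{8}$$
The statements in (6) follow from the definition and the Cauchy–Schwarz inequality. Inequality (8) follows from the integral in (5). For (7), Cauchy–Schwarz gives
$$\Big(\sum_{i+j=d}p_iq_j\Big)^2\le\frac{(v+v')^d}{d!}\sum_{i+j=d}\frac{i!\,p_i^2}{v^i}\,\frac{j!\,q_j^2}{v'^j}.$$
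Multiplying by $d!/(v+v')^d$ and summing over $d$ proves (7).

Let $\tilde U(t)=tU'(t)$, so that $0\preceq U\preceq\tilde U$. Define
$$N(v)=\|\tilde U\|_v,\qquad \nu(v)=\max\Big\{\frac A{v-1/2},\ \frac B{\sqrt{v-1/2}}\Big\}.$$
The first entry gives the maximum exactly when $v-1/2\le3.61$. We have
$$N(xv)\le x^{-\ell/2}N(v)\quad(x\ge1),\qquad\quad \|U\|_v\le N(v)\le C\ell\,\nu(v)^\ell\quad(v\ge0.7). \tag{9}$$

The first bound holds because $\tilde U$ vanishes to order $\ell$. For the second, let $P=\alpha t^{2\ell}+\beta t^\ell$ and $s=v-1/2\ge0.2$. Then $\tilde U=(tP'+t^2P/2)e^{t^2/4}$, and
$$\|P\|_s^2=(A/s)^{2\ell}+(B/\sqrt s)^{2\ell},\qquad \|tP'\|_s\le2\ell\|P\|_s,\qquad \|t^2P\|_s\le\frac{2\ell+2}s\|P\|_s.$$
Now apply (8).

### 2.3 Expanding the convolution

Let $n\ge4$ and $r=n^{-1/2}$. Write $(1+u)\varphi_2$ for the density of $X_0+Z$, and $p_n=(1+w_n)\varphi_2$ for the density of $X_0+S_n$. Both $u$ and $w_n$ are even and bounded. Put
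$$V_n(t)=U(rt),\qquad R_n=(1-V_n)^n-1+nV_n,\qquad L_n=nV_n-(n+1)V_{n+1}.$$
By (2), $1+w_n$ has symbol $(1-U)(1-V_n)^n$. This gives the following symbols.

| function | symbol |
|---|---|
| $u$ | $-U$ |
| $w_n-u$ | $(1-U)(-nV_n+R_n)$ |
| $w_n-w_{n+1}$ | $(1-U)(-L_n+R_n-R_{n+1})$ |

The coefficient of $t^d$ in $L_n$ is the coefficient in $V_n$ multiplied by $n\big(1-(\frac n{n+1})^{d/2-1}\big)$. For $d\ge6$ this factor is at most $d/2$ and at least $n(2n+1)/(n+1)^2\ge1$. Thus
$$0\preceq V_n\preceq L_n\preceq\tilde U(r\,\cdot). \tag{10}$$

We will bound $h(p_n)-h(p_{n+1})$ from below by $\langle U,UL_n\rangle_2-\langle U,L_n\rangle_2$, minus a smaller error. The constants $A$ and $B$ are chosen so that the cubic term exceeds the quadratic term for every $n\ge4$.

**Lemma 4.** For all $n\ge4$,
$$\|w_n-u\|\le Cn(0.194\,r)^\ell,\qquad \|w_n-w_{n+1}\|\le C(0.194\,r)^\ell,$$
$$|\langle U,(1-U)R_n\rangle_2|\le C(0.012\,r)^\ell .$$

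*Proof.* Let $s\in\{1.3,\,3\}$. By (6) and (7),
$$\|R_n\|_s\le\sum_{j=2}^n\binom nj\|V_n\|_{s/j}^j\le\sum_{j=2}^n\binom njN(sn/j)^j .$$
Put $J=\max(j,4)\le n$. Then $\binom nj\le(en/j)^j\le(2e)^j(n/J)^j$, and (9) gives $N(sn/j)\le(J/n)^{\ell/2}N(sJ/j)$. Since $j(\ell/2-1)\ge\ell/2$, the total power of $J/n$ is at most $(J/n)^{\ell/2}=(\sqrt J\,r)^\ell$. Using (9) again,
$$\|R_n\|_s\le r^\ell\sum_{j\ge2}(C\ell)^jy_j^\ell,\qquad y_j=\sqrt J\,\nu(sJ/j)^j .$$
The first values of $y_j$ are as follows.

| $s$ | $y_2$ | $y_3$ | $y_4$ |
|---|---|---|---|
| $1.3$ | $2(0.38/2.1)^2<0.066$ | $2(1.14/3.7)^3<0.059$ | $2(0.475)^4<0.102$ |
| $3$ | $0.08/5.5<0.015$ | $2(0.38/3.5)^3<0.003$ | $2(0.152)^4<0.002$ |

For $j\ge4$ we have $y_{j+1}/y_j\le\sqrt{5/4}\cdot0.475<0.54$. For large $\ell$ we have $C\ell(0.54)^\ell\le1/2$, so the tail of the series is dominated by a geometric series. Hence
$$\|R_n\|_{1.3}\le C\ell^4(0.102\,r)^\ell,\qquad \|R_n\|_3\le C\ell^4(0.015\,r)^\ell .$$

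Since $\nu(0.7)=1.9$ and $\nu(1)=0.76$, we obtain from (6), (7) and (9)
$$\|(1-U)R_n\|_2\le\|1-U\|_{0.7}\|R_n\|_{1.3}\le C\ell^5(0.1938\,r)^\ell,$$
$$|\langle U,(1-U)R_n\rangle_2|\le\|U\|_1\|1-U\|_1\|R_n\|_3\le C\ell^5(0.0114\,r)^\ell .$$

Finally, let $L$ be $V_n$ or $L_n$. By (7), (9) and (10),
$$\|(1-U)L\|_2\le N(2n)+N(1)N(n)\le(2r)^\ell\big(N(8)+N(1)N(4)\big)\le C\ell^2(0.17\,r)^\ell .$$
Here we used $2\nu(8)<0.15$ and $2\nu(1)\nu(4)<0.17$. The lemma now follows from the table of symbols. ∎

### 2.4 Linearizing the logarithm

**Lemma 5.** For all $n\ge4$, $\ \|\log(1+w_n)-u\|\le C(0.112)^\ell$.

*Proof.* We have
$$u\varphi_2=(f-\varphi)*\varphi=-\alpha\varphi_{3/2}^{(2\ell)}-\beta\varphi_{3/2}^{(\ell)}.$$
By (4) and (3) respectively,
$$|u(x)|\le C(0.76)^\ell,\qquad |u(x)|\le C\nu(2)^\ell e^{x^2/12}=C(0.76/3)^\ell e^{x^2/12}.$$
Using the first bound once and the second three times gives $u^4\varphi_2\le C(0.76^4/27)^\ell$. We integrate this over $|x|\le4\sqrt\ell$. The complement has $\varphi_2$-measure at most $2e^{-4\ell}\le2\cdot27^{-\ell}$, and there we use only the first bound. For large $\ell$ we have $|u|\le1/4$, so
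$$\|\log(1+u)-u\|\le\|u^2\|\le C\ell^{1/4}\big(0.76^2/\sqrt{27}\big)^\ell\le C(0.112)^\ell. \tag{11}$$

For large $\ell$ we also have $\varphi/2\le f\le1$. Since $p_n(x)=\mathbb Ef(x-S_n)$, Jensen's inequality gives
$$\tfrac12(2\pi)^{-1/2}e^{-(x^2+1)/2}\le p_n(x)\le1 .$$
Hence $|\log(1+w_n(x))|\le C(1+x^2)$, uniformly in $n$.

The set $E=\{|w_n-u|>1/4\}$ has $\varphi_2$-measure at most $16\|w_n-u\|^2$. Outside $E$ we have $|\log(1+w_n)-\log(1+u)|\le2|w_n-u|$. On $E$ this difference is at most $C(1+x^2)$. Hölder's inequality on $E$ therefore gives
$$\|\log(1+w_n)-\log(1+u)\|\le2\|w_n-u\|+C\|w_n-u\|^{0.99}.$$
Since $nr^\ell\le4\cdot2^{-\ell}$, Lemma 4 gives $\|w_n-u\|\le C(0.097)^\ell$. Also $0.097^{0.99}<0.1$. Together with (11), this proves the lemma. ∎

### 2.5 The cubic term dominates

Put $\mu_n=0.02245\,(1+1/n)^{1/4}$.

**Lemma 6.** For all $n\ge4$,
$$\langle U,UL_n\rangle_2\ge(\mu_nr)^\ell,\qquad \langle U,L_n\rangle_2\le C\ell^2(0.995\,\mu_nr)^\ell .$$

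*Proof.* By (2) and (10),
$$U\succeq\alpha t^{2\ell}e^{t^2/4},\qquad UL_n\succeq\alpha\beta r^\ell t^{3\ell}e^{(1+r^2)t^2/4}.$$
All terms of the inner product are nonnegative. Keeping only the term of degree $7\ell/2$ gives
$$\langle U,UL_n\rangle_2\ge\big(A^2B\,r\,(1+r^2)^{1/4}\big)^\ell\cdot\frac{(7\ell/2)!\;2^{-7\ell/2}\,4^{-\ell}}{(2\ell)!\,\sqrt{\ell!}\,(3\ell/4)!\,(\ell/4)!}.$$
The last fraction does not depend on $n$. By Stirling's formula its $\ell$-th root tends to
$$\frac{(7/4)^{7/2}}{4\cdot3^{3/4}}>0.7775 .$$
Since $0.7775\,A^2B=0.0224542>0.02245$, the first inequality holds for large $\ell$.

For the second, (10) and (9) give
$$\langle U,L_n\rangle_2\le\langle\tilde U,\tilde U(r\,\cdot)\rangle_2=N(2\sqrt n)^2\le C\ell^2(\tau_nr)^\ell,$$
where
$$\tau_n=\sqrt n\,\nu(2\sqrt n)^2=\max\Big\{\frac{A^2\sqrt n}{(2\sqrt n-1/2)^2},\ \frac{B^2\sqrt n}{2\sqrt n-1/2}\Big\}.$$
Both entries decrease in $n$. Evaluating at $n=4,5,6$ gives the following bounds.

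| | $n=4$ | $n=5$ | $n\ge6$ |
|---|---|---|---|
| $\tau_n<$ | $0.02358$ | $0.02252$ | $0.02228$ |
| $\mu_n>$ | $0.02373$ | $0.02349$ | $0.02245$ |

In each case $\tau_n<0.995\,\mu_n$. ∎

### 2.6 Conclusion

All the densities $p_n$ have second moment $2$. By (1),
$$h(p_n)-h(p_{n+1})=D(p_{n+1}\|p_n)-\langle w_n-w_{n+1},\log(1+w_n)\rangle .$$
The relative entropy is nonnegative. By Lemmas 4 and 5, replacing $\log(1+w_n)$ by $u$ changes the inner product by at most $C(0.194\cdot0.112\,r)^\ell\le C(0.022\,r)^\ell$.

We now pass to symbols and apply the last bound of Lemma 4 to both $R_n$ and $R_{n+1}$. This gives
$$h(p_n)-h(p_{n+1})\ge\langle U,UL_n\rangle_2-\langle U,L_n\rangle_2-C(0.022\,r)^\ell .$$
Since $0.022<0.995\,\mu_n$, Lemma 6 yields
$$h(p_n)-h(p_{n+1})\ge(\mu_nr)^\ell\big(1-C\ell^2(0.995)^\ell\big).$$
For large $\ell$ this is positive for all $n\ge4$ simultaneously.

With $\ell$ fixed, Lemma 4 shows that $w_n\to u$ in $L^2(\varphi_2)$ as $n\to\infty$. The function $\Lambda$ is continuous and $0\le\Lambda(w)\le w^2$, so $\int\Lambda(w_n)\varphi_2\to\int\Lambda(u)\varphi_2$. By (1), $h(p_n)\to h(X_0+Z)$. This proves Theorem 1. ∎

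## 3. Resonant perturbations and the proof of Theorem 3

For $\Omega\subset(0,\infty)$, put $\Omega^*=\Omega\cup(-\Omega)\cup\{0\}$. Let $\Omega$ be finite, and let $\theta:\Omega\to[3,\infty)$. Extend $\theta$ evenly to $\Omega^*$, with $\theta(0)=0$. For large $\omega$ consider the density
$$f_\omega(x)=\frac{\varphi(x)}{M_\omega}\sum_{y\in\Omega^*}\omega^{-\theta(y)}e^{i\omega yx},\qquad M_\omega=\sum_{y\in\Omega^*}\omega^{-\theta(y)}e^{-\omega^2y^2/2}. \tag{12}$$
It is even and positive. We have $M_\omega\ge1$ and $M_\omega\to1$. Also $(\log f_\omega)''=-1+O(1/\omega)$ uniformly, and the variance tends to $1$.

After rescaling to variance one, the law therefore lies in $\mathcal G_\eta$ for large $\omega$. Rescaling adds the same constant to every $H_X(a)$, so we may ignore it when comparing entropies.

Let $X$ have density $f_\omega$. Let $D_\omega(a)$ be the relative entropy of $\sum a_iX_i$ with respect to $\varphi$. By (1), $H_X(b)>H_X(a)$ if and only if $D_\omega(b)<D_\omega(a)$.

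For $\xi\in(\Omega^*)^n$ and $a\in\mathbb S_n$, put
$$d(\xi,a)=\operatorname{dist}(\xi,\mathbb Ra),\qquad \Theta(\xi)=\sum_i\theta(\xi_i),\qquad c_\xi(a)=\omega^{-\Theta(\xi)}e^{-\omega^2d(\xi,a)^2/2}.$$
The next lemma shows that $D_\omega(a)$ is governed by the frequency vectors $\xi$ closest to the line $\mathbb Ra$.

**Lemma 7.** Fix $\Omega$, $\theta$ and $n$. For all large $\omega$, all $a\in\mathbb S_n$ and all nonzero $\zeta\in(\Omega^*)^n$,
$$\frac1{10}\,c_\zeta(a)^2\big(1-e^{-\omega^2(a\cdot\zeta)^2}\big)^2\le D_\omega(a)\le\Big(\sum_{\xi\in(\Omega^*)^n\setminus\{0\}}c_\xi(a)\Big)^2 .$$

*Proof.* For a standard Gaussian vector $G$ in $\mathbb R^n$,
$$\mathbb E\big[e^{i\omega\,\xi\cdot G}\mid a\cdot G=s\big]=e^{i\omega(a\cdot\xi)s-\omega^2d(\xi,a)^2/2}.$$
Multiplying out the joint density of $(X_1,\dots,X_n)$, we find that $\sum a_iX_i$ has density $(1+w)\varphi$, where
$$1+w(s)=M_\omega^{-n}\sum_{\xi\in(\Omega^*)^n}c_\xi(a)\cos\big(\omega(a\cdot\xi)s\big). \tag{13}$$
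Thus $w\to0$ uniformly in $s$ and $a$ as $\omega\to\infty$. By (1), for large $\omega$,
$$\tfrac14\operatorname{Var}w(Z)\le D_\omega(a)\le\operatorname{Var}w(Z).$$

For real $\lambda$ and $\mu$,
$$\operatorname{Cov}(\cos\lambda Z,\cos\mu Z)=e^{-(\lambda^2+\mu^2)/2}(\cosh\lambda\mu-1)\in[0,1]. \tag{14}$$
This vanishes when $\lambda=0$, and equals $\frac12(1-e^{-\lambda^2})^2$ when $\lambda=\mu$. Expand $\operatorname{Var}w(Z)$ using (13). Bounding each nonzero covariance by $1$ gives the upper bound. Keeping only the diagonal term of $\zeta$ gives the lower bound. ∎

**Proposition 8.** Let $b$ be a weight vector of length $m$, and let $K\subset\mathbb S_n$ be nonempty and compact. Suppose there are no $a\in K$ and $t>0$ such that every $tb_j$ is an entry of $a$. Then there is $X\in\mathcal G_\eta$ such that $H_X$ is continuous on $\mathbb S_n$ and $H_X(b)>\max_KH_X$.

*Proof.* For a nonempty compact set $F\subset(0,\infty)$, put
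$$\rho(F)=\min\{d(\xi,b):\xi\in(F^*)^m\setminus\{0\}\}.$$
The minimum exists because $0$ is isolated in $F^*$. Call $F$ *free* if $\rho(F)>0$. Since all $b_j$ are positive, $F$ is free exactly when $tb\notin F^m$ for all $t>0$.

By hypothesis, the nonzero entries of any $a\in K$ form a free set. A sufficiently small closed neighbourhood of a free set is free. Hence every finite free set lies in a free set that is a finite union of closed intervals with rational endpoints. Enumerate all free sets of this form as $F_1,F_2,\dots$.

*Step 1. There are numbers $t_k\ge1$ such that $\Omega_k=t_1F_1\cup\dots\cup t_kF_k$ satisfies $\rho(\Omega_k)\ge1$ for every $k$.*

We choose the $t_k$ inductively, starting from $\Omega_0=\emptyset$, with the convention $\max\emptyset=0$. Let $\xi\in(\Omega_k^*)^m$ be nonzero. If $\xi\in(\Omega_{k-1}^*)^m$, then $d(\xi,b)\ge1$ by induction. Otherwise $\xi=t_k\zeta+\xi'$, with $\zeta\in(F_k^*)^m\setminus\{0\}$ and $\xi'\in(\Omega_{k-1}^*)^m$. Then
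$$d(\xi,b)\ge t_k\rho(F_k)-\sqrt m\,\max\Omega_{k-1},$$
which is at least $1$ if $t_k$ is large enough.

*Step 2. Selecting finitely many frequencies.*

For each $a\in K$, choose $k$ such that $F_k$ contains the nonzero entries of $a$, and put $\zeta^a=t_ka$. The set $\{a'\in\mathbb S_n:d(\zeta^a,a')^2<1/2\}$ is an open neighbourhood of $a$. Finitely many of these sets cover $K$.

Let $\Omega$ be the set of nonzero entries of the corresponding vectors $\zeta^a$. It is a finite subset of some $\Omega_k$, so $\rho(\Omega)\ge1$.

*Step 3. Comparing entropies.*

Use (12) with this $\Omega$ and $\theta\equiv3$. Since $\rho(\Omega)\ge1$, Lemma 7 gives $D_\omega(b)=O(e^{-\omega^2})$.

For every $a\in K$ there is $\zeta\in(\Omega^*)^n$ with $|\zeta|\ge1$ and $d(\zeta,a)^2<1/2$. Then $(a\cdot\zeta)^2>1/2$. For large $\omega$, Lemma 7 gives
$$\inf_{a\in K}D_\omega(a)\ge\tfrac1{20}\,\omega^{-6n}e^{-\omega^2/2}>D_\omega(b).$$
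Continuity of $H_X$ follows from (1), (13) and dominated convergence. ∎

**Proof of Theorem 3.** Choose $b\in O$ with $n$ distinct positive entries. Let $K$ be the compact set of those $a\in\mathbb S_n$ that have no permutation in $O$. If $K$ is empty, take $X$ Gaussian.

Suppose that every $tb_j$ is an entry of some $a\in\mathbb S_n$. The $tb_j$ are $n$ distinct numbers, so $a$ is a permutation of $tb$, and $t=1$. Hence $a\notin K$. Proposition 8 therefore applies. For the resulting $X$, the function $H_X$ attains its maximum on $\mathbb S_n$, and no maximizer lies in $K$. ∎

## 4. Proof of Theorem 2

Proposition 8 with $K=\{a\}$ shows that, for some $t>0$, every $tb_j$ is an entry of $a$. It remains to prove the following statement.

*If $m\ge n$ and $b$ is not a permutation of $a$, then $H_X(b)>H_X(a)$ for some $X\in\mathcal G_\eta$.*

Let $\Omega=\{a_1,\dots,a_n\}$, and let $T=\{t>0:tb\in\Omega^m\}$. The set $T$ is finite. It suffices to find $\theta:\Omega\to[3,\infty)$ with
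$$\Theta(tb)>\Theta(a)\qquad\text{for all }t\in T. \tag{15}$$

Indeed, Lemma 7 with $\zeta=a$ gives $D_\omega(a)\ge\frac1{20}\omega^{-2\Theta(a)}$ for large $\omega$. The only nonzero points of $(\Omega^*)^m$ on the line $\mathbb Rb$ are $\pm tb$ with $t\in T$. For all other nonzero $\xi$, the number $c_\xi(b)$ is exponentially small in $\omega^2$. So (15) and Lemma 7 give $D_\omega(b)=o(\omega^{-2\Theta(a)})$.

Put $\kappa_a=\sum a_i^4$ and $\kappa_b=\sum b_j^4$. We obtain (15) in the first two cases below, and argue directly in the third.

**Case 1: $m>n$.** Take $\theta\equiv3$. Then $\Theta(tb)=3m>3n=\Theta(a)$.

**Case 2: $m=n$ and $\kappa_a\le\kappa_b$.** Take $\theta(y)=3+(y^2-\kappa_b)^2$. Since $|a|=|b|=1$,
$$\Theta(tb)-\Theta(a)=\kappa_b(t^2-1)^2+(\kappa_b-\kappa_a).$$
This proves (15) unless $\kappa_a=\kappa_b$ and $1\in T$.

In that remaining situation, equality occurs only at $t=1$. Both $a$ and $b$ lie in $\Omega^n$, and they are not permutations of each other. So some $y_0\in\Omega$ occurs more often in $b$ than in $a$. Increase $\theta(y_0)$ slightly. This makes the inequality at $t=1$ strict and preserves the finitely many other strict inequalities.

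**Case 3: $m=n$ and $\kappa_a>\kappa_b$.** Let $X$ have density proportional to $\varphi(x)(1+\varepsilon\cos\lambda x)$, with $\lambda>0$ fixed and $\varepsilon\to0$. After rescaling, $X\in\mathcal G_\eta$ for small $\varepsilon$. As in (13), the density of $\sum a_iX_i$ relative to $\varphi$ is
$$1+\varepsilon\sum_i\Big(e^{-\lambda^2(1-a_i^2)/2}\cos(\lambda a_is)-e^{-\lambda^2/2}\Big)+O(\varepsilon^2),$$
uniformly in $s$. By (1) and (14), its relative entropy with respect to $\varphi$ is $\frac12\varepsilon^2e^{-\lambda^2}Q_a(\lambda)+O(\varepsilon^3)$, where
$$Q_a(\lambda)=\sum_{i,j}\big(\cosh(\lambda^2a_ia_j)-1\big)=\frac{\lambda^4}2+\frac{\kappa_a^2\lambda^8}{24}+O(\lambda^{12}).$$
The same holds for $b$. Choose $\lambda$ so small that $Q_a(\lambda)>Q_b(\lambda)$, and then choose $\varepsilon$ small. By (1), $H_X(b)>H_X(a)$. ∎

## 5. The case $n=1$

By (4), the following proposition applies to the laws of Theorem 1 for large $\ell$. For those laws, $h(X_0+S_n)$ is therefore at most $h(X_0+Z)$ at $n=1$, exceeds it at $n=4$, and decreases to it from then on.

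**Proposition 9.** Let $X$ be symmetric with variance one, and suppose its density satisfies $\frac12\varphi\le f\le\frac32\varphi$. Then $h(X_0+X_1)\le h(X_0+Z)$.

*Proof.* Let $(1+u)\varphi_2$ and $(1+w)\varphi_2$ be the densities of $X_0+Z$ and $X_0+X_1$. Then $u\ge-1/2$ and $w\le5/4$. The symbols of $1+u$ and $1+w$ are $F$ and $F^2$, where $F(t)=e^{t^2/2}\hat f(t)$.

The integral in (5) is taken against a probability measure. Jensen's inequality therefore gives
$$1+\|w\|^2=\|F^2\|_2^2\ge\|F\|_2^4=(1+\|u\|^2)^2,$$
so $\|w\|^2\ge2\|u\|^2$. The decreasing function $\Lambda(x)/x^2$ exceeds $0.36$ at $x=5/4$ and is below $0.62$ at $x=-1/2$. Hence
$$\int\Lambda(w)\varphi_2\ge0.36\|w\|^2\ge0.72\|u\|^2\ge\int\Lambda(u)\varphi_2 .$$
The claim follows from (1). ∎
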